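\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\alg}{\textsc{IterLP}}

\title{A Short Proof of the 2-Approximation for\\ Prize-Collecting Steiner Forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ahmadi, Gholami, Hajiaghayi, Jabbarzade, and Mahdavi~\cite{AGHJM} proved that the prize-collecting Steiner forest problem (PCSF) has a deterministic polynomial-time $2$-approximation algorithm, even though its natural LP relaxation has integrality gap at least $9/4$. We give a short proof of their theorem that uses this same relaxation. The algorithm solves the LP, keeps the demands whose penalty variable is zero, and returns the better of two solutions: a Steiner forest on the kept demands, and the result of recursing on them. The analysis rests on one inequality, proved by moving the LP optimum a small step toward a point built from an optimal forest. A few more lines recover the refined factor $2-\frac1n$ of~\cite{AGHJM}.
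\end{abstract}

\section{Introduction}

An instance of the Steiner forest problem consists of an undirected graph $G=(V,E)$ on $n$ vertices, edge costs $c_e\ge0$, and a set $D$ of vertex pairs called demands. The task is to find a cheapest forest that connects the two endpoints of every demand. In the prize-collecting Steiner forest problem (PCSF), each demand $d$ also has a penalty $\pi_d\ge0$. Any forest is then allowed, and we minimize the cost of its edges plus the penalties of the demands it leaves unconnected.

Agrawal, Klein, and Ravi~\cite{AKR} gave a $2$-approximation for Steiner forest, which Goemans and Williamson~\cite{GW} recast and generalized. That factor was improved only recently~\cite{AGHJMsf,GT}. For PCSF, the threshold rounding of Bienstock, Goemans, Simchi-Levi, and Williamson~\cite{BGSW} yields a factor of $3$. Hajiaghayi and Jain~\cite{HJ} obtained a primal-dual $3$-approximation and an LP-rounding $2.54$-approximation, and asked whether $2$ is possible. K\"onemann, Olver, Pashkovich, Ravi, Swamy, and Vygen~\cite{KOPRSV} showed that the natural LP has integrality gap at least $9/4$, so its value alone cannot certify a factor of $2$. The question was settled by Ahmadi, Gholami, Hajiaghayi, Jabbarzade, and Mahdavi.

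\begin{theorem}[\cite{AGHJM}]
\label{thm:main}
PCSF has a deterministic polynomial-time $2$-approximation algorithm.
\end{theorem}

Their proof applies a recursion to a modified version of the primal-dual algorithm of~\cite{HJ}. It works with two linked colorings of the edges, controls their growth by repeated maximum-flow computations, adjusts the final coloring to make it minimal, and divides that coloring into five classes for the analysis. The later extension to submodular penalties~\cite{AGHJMsub} follows a similar plan, built on the primal-dual algorithm of Sharma, Swamy, and Williamson~\cite{SSW}.

We prove Theorem~\ref{thm:main} without any prize-collecting primal-dual algorithm. Our only outside tools are linear programming and the classical $2$-approximation for Steiner forest without penalties, whose short proof is recalled in Appendix~\ref{app:sf}. The trade-off is that our algorithm solves linear programs, whereas that of~\cite{AGHJM} is combinatorial.

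\subsection{Algorithm and Techniques}

\paragraph{The base algorithm.}
We take an optimal LP solution and give up every demand on which it has a positive penalty variable, however small. Call this set $Q$, and let $A=D\setminus Q$. The LP solution connects $A$ fractionally, so we can connect $A$ at a cost of at most twice the LP value $\LP(D)$. This is the rounding of~\cite{BGSW} with threshold zero. The same choice of threshold appears in~\cite[Section~2.2]{KOPRSV}, for solutions whose penalty variables take two values.

\paragraph{The iterative algorithm.}
A second solution comes from recursing on $A$. Including the penalties $\pi(Q)$, the first solution costs at most $2\LP(D)+\pi(Q)$, and by induction the second costs at most $2\OPT(A)+\pi(Q)$. The theorem follows once we bound their average:
\[
\LP(D)+\pi(Q)+\OPT(A)\le 2\OPT(D).
\]
To prove this, we take two copies of an optimal solution and subtract a solution that pays for $Q$ and serves the instance on $A$. The remainder may be infeasible for the LP. However, it violates only constraints that are slack at the LP optimum, so its objective value is still at least $\LP(D)$.

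\paragraph{Relation to earlier work.}
The recursion and the averaging of the two solutions are due to Ahmadi et al.~\cite{AGHJM}, as is the idea of singling out cuts that contain exactly one edge of an optimal forest. Adding two of their bounds gives an analogue of the inequality above, with their total coloring duration in place of $\LP(D)$. Our contribution is the observation that the inequality holds for \emph{every} optimal LP solution, together with its direct proof. LP optimality provides the structure that their colorings are built to provide.

\subsection{Preliminaries}

All input numbers are rational, $n\ge2$, and demands are unordered pairs of distinct vertices. For a vector $w$ and a set $X$ of its indices, we write $w(X)=\sum_{i\in X}w_i$, and $\one_X$ is the indicator vector of $X$. For $S\subseteq V$, let $\delta(S)$ be the set of edges between $S$ and $V\setminus S$. We say that $S$ \emph{cuts} a demand $d$, written $S\odot d$, if it contains exactly one endpoint of $d$.

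The graph, costs, and penalties stay fixed, and only the demand set varies. For a demand set $D$ and a forest $F$, let $\cost_D(F)$ be $c(F)$ plus the penalties of the demands in $D$ that $F$ does not connect. Let $\OPT(D)=\min_F\cost_D(F)$.

\begin{lemma}
\label{lem:single}
Let $F$ be a union of simple paths, each joining the endpoints of a demand in a set $A$. If $|F\cap\delta(S)|=1$, then $S$ cuts a demand in $A$.
\end{lemma}
\begin{proof}
One of the paths crosses $\delta(S)$ exactly once, so exactly one of its ends lies in $S$.
\end{proof}

We use the classical Steiner forest algorithm in the following form.

\begin{theorem}[\cite{AKR,GW}]
\label{thm:sf}
Let $A$ be a set of demands, and suppose $x\in\mathbb{R}^E_{\ge0}$ satisfies $x(\delta(S))\ge1$ whenever $S$ cuts a demand in $A$. Then a deterministic polynomial-time algorithm finds a forest $F$ that connects every demand in $A$ and has $c(F)\le(2-\frac2n)\,c^\top x$.
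\end{theorem}

\section{The Base Algorithm}
\label{sec:base}

Let $\LP(D)$ be the optimal value of the natural relaxation
\begin{equation}
\label{eq:lp}
\begin{aligned}
\text{minimize}\quad & c^\top x+\pi^\top z\\
\text{subject to}\quad & x(\delta(S))+z_d\ge1 && \text{for all } d\in D \text{ and } S\odot d,\\
& x_e\ge0,\quad z_d\ge0 && \text{for all } e\in E \text{ and } d\in D.
\end{aligned}
\end{equation}
The indicator vectors of a forest and of its unconnected demands form a feasible solution, so $\LP(D)\le\OPT(D)$. By the max-flow min-cut theorem, the cut constraints for $d$ say that the capacities $x$ support a flow of value at least $1-z_d$ between the endpoints of $d$. Writing them with flow variables gives an LP of polynomial size, which can be solved exactly in deterministic polynomial time~\cite{Kha}.

The base algorithm computes any optimal solution $(x,z)$ of~\eqref{eq:lp} and sets
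\[
A=\{d\in D: z_d=0\},\qquad Q=\{d\in D: z_d>0\}.
\]
By feasibility,
\begin{equation}
\label{eq:covered}
x(\delta(S))\ge1\quad\text{whenever $S$ cuts a demand in $A$.}
\end{equation}
Theorem~\ref{thm:sf} therefore gives a forest $F_1$ connecting all of $A$. Since $c^\top x\le\LP(D)$,
\begin{equation}
\label{eq:first}
\cost_D(F_1)\le\Bigl(2-\frac2n\Bigr)\LP(D)+\pi(Q).
\end{equation}

We will also use a standard fact about linear programs. A constraint of~\eqref{eq:lp}, whether a cut constraint or a nonnegativity constraint, is called \emph{slack} if $(x,z)$ satisfies it strictly.

\begin{lemma}
\label{lem:slack}
If $(x',z')\in\mathbb{R}^E\times\mathbb{R}^D$ violates only slack constraints, then $\LP(D)\le c^\top x'+\pi^\top z'$.
\end{lemma}
\begin{proof}
There are finitely many constraints, so $(1-\varepsilon)(x,z)+\varepsilon(x',z')$ is feasible for sufficiently small $\varepsilon>0$. Hence $\LP(D)\le(1-\varepsilon)\LP(D)+\varepsilon(c^\top x'+\pi^\top z')$, which gives the claim.
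\end{proof}

\section{The Iterative Algorithm}
\label{sec:iter}

Algorithm~\ref{alg:main} places the base algorithm inside the recursion of~\cite{AGHJM}.

\begin{algorithm}[ht]
\caption{Iterative LP algorithm for PCSF}
\label{alg:main}
\textbf{Input:} A demand set $D$ in the graph $G$, with edge costs $c$ and penalties $\pi$.\\
\textbf{Output:} A forest; penalties are paid for the demands it does not connect.
\begin{algorithmic}[1]
\Procedure{IterLP}{$D$}
  \State Compute an optimal solution $(x,z)$ of~\eqref{eq:lp}
  \State $A\gets\{d\in D: z_d=0\}$ and $Q\gets D\setminus A$
  \State $F_1\gets$ the forest connecting $A$ given by Theorem~\ref{thm:sf}
  \If{$Q=\emptyset$}
    \State \Return $F_1$
  \EndIf
  \State $F_2\gets\alg(A)$
  \State \Return whichever of $F_1$ and $F_2$ has the smaller $\cost_D$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

Throughout, $(x,z)$, $A$, $Q$, $F_1$, and $F_2$ refer to the outermost call $\alg(D)$. We first prove the inequality from the introduction.

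\begin{lemma}
\label{lem:key}
$\LP(D)+\pi(Q)+\OPT(A)\le2\OPT(D)$.
\end{lemma}
\begin{proof}
Let $F^*$ be an optimal forest for $D$, and let $Q^*\subseteq D$ be the set of demands it does not connect. Let $F'$ be the union of the paths in $F^*$ that join the demands in $A\setminus Q^*$. Then $\OPT(A)\le c(F')+\pi(A\cap Q^*)$, and so
\begin{equation}
\label{eq:sub}
\pi(Q)+\OPT(A)\le c(F')+\pi(Q\cup Q^*).
\end{equation}
Define $x'=2\cdot\one_{F^*}-\one_{F'}$ and $z'=2\cdot\one_{Q^*}-\one_{Q\cup Q^*}$. Explicitly,
\[
x'_e=\begin{cases}
2 & e\in F^*\setminus F',\\
1 & e\in F',\\
0 & e\notin F^*,
\end{cases}
\qquad\qquad
z'_d=\begin{cases}
1 & d\in Q^*,\\
0 & d\in A\setminus Q^*,\\
-1 & d\in Q\setminus Q^*.
\end{cases}
\]

We claim that $(x',z')$ violates only slack constraints. A nonnegativity constraint can be violated only for a demand $d\in Q$, and then $z_d>0$.

Now suppose that $x'(\delta(S))+z'_d<1$ for some $S\odot d$. Then $d\notin Q^*$, so $F^*$ connects $d$ and has an edge in $\delta(S)$. Thus $x'(\delta(S))$ is a positive integer, and the violation forces
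\[
z'_d=-1\qquad\text{and}\qquad x'(\delta(S))=1.
\]
The first equality gives $d\in Q$, so $z_d>0$. The second gives $|F'\cap\delta(S)|=1$. By Lemma~\ref{lem:single}, $S$ cuts a demand in $A$, so $x(\delta(S))\ge1$ by~\eqref{eq:covered}. Hence $x(\delta(S))+z_d>1$, which proves the claim.

Lemma~\ref{lem:slack} now yields
\[
\LP(D)\le c^\top x'+\pi^\top z'=2\OPT(D)-c(F')-\pi(Q\cup Q^*).
\]
Adding~\eqref{eq:sub} finishes the proof.
\end{proof}

The next two statements together prove Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:two}
The forest $F$ returned by $\alg(D)$ satisfies $\cost_D(F)\le2\OPT(D)$.
\end{theorem}
\begin{proof}
We use induction on $|D|$. If $Q=\emptyset$, which includes the case $D=\emptyset$, then~\eqref{eq:first} gives $\cost_D(F)\le2\LP(D)\le2\OPT(D)$. Otherwise $|A|<|D|$, and
\begin{align*}
\cost_D(F_1)&\le2\LP(D)+\pi(Q), \tag{by~\eqref{eq:first}}\\
\cost_D(F_2)&\le\cost_A(F_2)+\pi(Q)\le2\OPT(A)+\pi(Q). \tag{induction}
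\end{align*}
The smaller of the two costs is at most their average, so by Lemma~\ref{lem:key},
\[
\cost_D(F)\le\LP(D)+\pi(Q)+\OPT(A)\le2\OPT(D).\qedhere
\]
\end{proof}

\begin{theorem}
\alg{} is deterministic and runs in polynomial time.
\end{theorem}
\begin{proof}
Each recursive call has fewer demands than its parent and uses the original costs and penalties. There are therefore at most $|D|+1$ calls. Each solves one LP of polynomial size, runs the algorithm of Theorem~\ref{thm:sf} once, and evaluates at most two forests.
\end{proof}

\subsection{Improving the approximation ratio}

Ahmadi et al.~\cite{AGHJM} sharpen their guarantee to $2-\frac1n$. A second use of Lemma~\ref{lem:slack} gives the same factor for \alg.

\begin{lemma}
\label{lem:penalty}
$\pi(Q)\le\LP(D)$.
\end{lemma}
\begin{proof}
At the point $(2x,\,2z-\one_Q)$, the left side of each cut constraint is at least $2-1=1$. Negative coordinates occur only for demands $d\in Q$, where $z_d>0$. Lemma~\ref{lem:slack} gives $\LP(D)\le2\LP(D)-\pi(Q)$.
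\end{proof}

\begin{theorem}
The forest $F$ returned by $\alg(D)$ satisfies $\cost_D(F)\le(2-\frac1n)\OPT(D)$.
\end{theorem}
\begin{proof}
Put $\alpha=2-\frac1n$ and use induction on $|D|$. If $Q=\emptyset$, the claim follows from~\eqref{eq:first}. Otherwise,
\begin{align*}
\cost_D(F_1)&\le\alpha\,\LP(D)+(\alpha-1)\,\pi(Q), \tag{by~\eqref{eq:first} and Lemma~\ref{lem:penalty}}\\
\cost_D(F_2)&\le\alpha\,\OPT(A)+\pi(Q). \tag{induction}
\end{align*}
The right sides sum to $\alpha\bigl(\LP(D)+\pi(Q)+\OPT(A)\bigr)$, which is at most $2\alpha\,\OPT(D)$ by Lemma~\ref{lem:key}. The cheaper forest thus costs at most $\alpha\,\OPT(D)$.
\end{proof}

\appendix
\section{The Steiner Forest Algorithm}
\label{app:sf}

For completeness, we recall the argument of Goemans and Williamson~\cite{GW}.

\begin{proof}[Proof of Theorem~\ref{thm:sf}]
Start with an empty forest $H$ and with $y_S=0$ for all $S\subseteq V$, storing only nonzero values. Call a component of $(V,H)$ \emph{active} if it cuts a demand in $A$. An active component $S$ has $x(\delta(S))\ge1$, so some edge leaves it. While active components exist, perform the following round. Raise $y_S$ at a common rate for all active $S$ until some edge $e$ leaving an active component satisfies $\sum_{S:e\in\delta(S)}y_S=c_e$, and add one such edge to $H$. Each round merges two components, so there are fewer than $n$ rounds. Throughout, $\sum_{S:e\in\delta(S)}y_S\le c_e$ for every edge $e$, with equality for $e\in H$. The final $H$ connects $A$. Return the union $F$ of the paths in $H$ that join the demands in $A$.

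Consider a round with $a\ge1$ active components. The components of this round are subtrees of the final $H$, so the edges of $F$ between them form a forest with these components as nodes. By Lemma~\ref{lem:single}, no inactive node has degree one. Discard the isolated inactive nodes, and let $b$ be the number of inactive nodes that remain. Then
\[
\sum_{S\text{ active}}|F\cap\delta(S)|\le2(a+b-1)-2b=2a-2\le\Bigl(2-\frac2n\Bigr)a.
\]
Multiplying by the amount by which each active $y_S$ rises, and summing over rounds, gives
\[
c(F)=\sum_S y_S\,|F\cap\delta(S)|\le\Bigl(2-\frac2n\Bigr)\sum_S y_S.
\]
Finally, every $S$ with $y_S>0$ cuts a demand in $A$, so
\[
\sum_S y_S\le\sum_S y_S\,x(\delta(S))=\sum_{e\in E}x_e\sum_{S:e\in\delta(S)}y_S\le c^\top x.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKR}
A.~Agrawal, P.~Klein, and R.~Ravi.
When trees collide: An approximation algorithm for the generalized Steiner problem on networks.
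\emph{SIAM J. Comput.}, 24(3):440--456, 1995.

\bibitem{AGHJM}
A.~Ahmadi, I.~Gholami, M.~Hajiaghayi, P.~Jabbarzade, and M.~Mahdavi.
2-approximation for prize-collecting Steiner forest.
\emph{J. ACM}, 2025. Preliminary version in SODA 2024. arXiv:2309.05172.

\bibitem{AGHJMsf}
A.~Ahmadi, I.~Gholami, M.~Hajiaghayi, P.~Jabbarzade, and M.~Mahdavi.
Breaking a long-standing barrier: $2-\varepsilon$ approximation for Steiner forest.
In \emph{FOCS}, pages 373--444, 2025.

\bibitem{AGHJMsub}
A.~Ahmadi, I.~Gholami, M.~Hajiaghayi, P.~Jabbarzade, and M.~Mahdavi.
Prize-collecting forest with submodular penalties: Improved approximation.
In \emph{IPCO}, 2025. arXiv:2504.15445.

\bibitem{BGSW}
D.~Bienstock, M.~X. Goemans, D.~Simchi-Levi, and D.~P. Williamson.
A note on the prize collecting traveling salesman problem.
\emph{Math. Program.}, 59:413--420, 1993.

\bibitem{GW}
M.~X. Goemans and D.~P. Williamson.
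A general approximation technique for constrained forest problems.
\emph{SIAM J. Comput.}, 24(2):296--317, 1995.

\bibitem{GT}
A.~Gupta and V.~Traub.
Steiner forest: A simplified better-than-2 approximation.
arXiv:2511.18460, 2025.

\bibitem{HJ}
M.~Hajiaghayi and K.~Jain.
The prize-collecting generalized Steiner tree problem via a new approach of primal-dual schema.
In \emph{SODA}, pages 631--640, 2006.

\bibitem{Kha}
L.~G. Khachiyan.
A polynomial algorithm in linear programming.
\emph{Soviet Math. Dokl.}, 20:191--194, 1979.

\bibitem{KOPRSV}
J.~K\"onemann, N.~Olver, K.~Pashkovich, R.~Ravi, C.~Swamy, and J.~Vygen.
On the integrality gap of the prize-collecting Steiner forest LP.
In \emph{APPROX/RANDOM}, 2017. arXiv:1706.06565.

\bibitem{SSW}
Y.~Sharma, C.~Swamy, and D.~P. Williamson.
Approximation algorithms for prize collecting forest problems with submodular penalty functions.
In \emph{SODA}, 2007.

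\end{thebibliography}

\end{document}
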